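\documentclass[11pt,reqno,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand\E{\operatorname{\mathbb E}}
\renewcommand\P{\operatorname{\mathbb P}}
\newcommand\U{\mathbf U_{n,g}}
\newcommand\T{\mathbf T}
\newcommand\G{\mathbf G}
\newcommand\sig{\boldsymbol\sigma}
\newcommand\dd{\,\mathrm d}

\title[Simple cycles in unicellular maps: a short proof]
{Simple cycles in unicellular maps of large genus: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Janson and Louf proved that in a uniform unicellular map with $n$ edges and
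genus $g$, where $1\ll g\ll n$, the lengths of the simple cycles, divided by
$\sqrt{n/(12g)}$, converge to a Poisson process with intensity
$(\cosh t-1)/t$. We give a short elementary proof of this theorem in the same
range of parameters.

Like the original proof, ours starts from the Chapuy--F\'eray--Fusy encoding
of the map by a tree and a permutation. We then fix the permutation instead of
the tree. All the estimates that remain follow from one product formula for
the probability that a random plane tree contains a given forest.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Unicellular maps in large genus}
A unicellular map is a graph drawn on a closed oriented surface so that its
complement is a single disc. Chapuy, F\'eray and Fusy \cite{CFF13} showed that
the graph of a uniformly random unicellular map can be sampled by merging
vertices in a random plane tree. When the genus is proportional to the number
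of edges, this description has been used to find the local limit \cite{ACCR13}
and the law of the short cycles \cite{JL22}.

In \cite{JL23}, Janson and Louf treated a genus that tends to infinity more
slowly than the number of edges. The rescaled cycle lengths then have the same
limit as the one Mirzakhani and Petri \cite{MP19} had found for the lengths of
closed geodesics on Weil--Petersson random hyperbolic surfaces.

\subsection{The results}
Write $\U$ for a uniformly random rooted unicellular map with $n$ edges and
genus $g$, and $|C|$ for the number of edges of a cycle $C$. Put
\begin{equation}\label{Ldef}
L=L_n:=\sqrt{\frac n{12g}},
\qquad
\lambda(I):=\int_I\frac{\cosh t-1}{t}\dd t .
\end{equation}
We give a new proof of the main theorem of \cite{JL23}, in both of its forms.

\begin{theorem}[Janson--Louf]\label{TPP}
Let $n\to\infty$, with $g=g_n\to\infty$ and $g/n\to0$. The point process on
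$[0,\infty)$ with one point at $|C|/L$ for each simple cycle $C$ of\/ $\U$
converges in distribution to the Poisson process with intensity measure
$\lambda$.
\end{theorem}

\begin{theorem}[Janson--Louf]\label{Tint}
Under the same assumptions, let $X(I)$ count the simple cycles $C$ of\/ $\U$
with $|C|/L\in I$. If $I_1,\dots,I_q\subset[0,\infty)$ are disjoint bounded
intervals, then $(X(I_1),\dots,X(I_q))$ converges in distribution to a vector
of independent Poisson variables with means $\lambda(I_1),\dots,\lambda(I_q)$.
\end{theorem}

In particular, the probability that every cycle is longer than $zL$ tends to
$e^{-\lambda([0,z])}$, which gives the limit law of the systole.

\subsection{Earlier proofs, and what changes here}
The proof in \cite{JL23} conditions on the tree and averages over the
permutation that prescribes the mergers. It therefore has to show that path
counts in the tree are concentrated. This involves Lagrange inversion, a second
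moment computation, and a discretization of the lengths that is later removed.
Overlapping cycles are handled by enumerating unions of many paths, and cycles
made of many tree paths need an estimate of their own.

We know of two other approaches. Curien, Kortchemski and Marzouk
\cite[Section 7.1]{CKM22} sketch a derivation from cycle counts in random
cubic graphs, which they do not make rigorous. Barazer, Giacchetto and Liu
\cite{BGL23} prove the analogous theorem for a continuous model, random metric
maps with a fixed number of faces. They use integration over moduli spaces and
Aggarwal's asymptotics for intersection numbers \cite{Agg21}.

We condition on the permutation and average over the tree. The permutation then
enters only through one first moment bound (Lemma~\ref{Lperm}). The tree enters
only through an exact formula (Lemma~\ref{Lforest}), which applies to all
lengths and to any number of paths at once. No concentration estimate for the
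tree and no discretization is needed, and overlaps reduce to subdivisions of
three small graphs. Apart from standard facts on convergence in distribution,
the only result that we quote is the bijection of \cite{CFF13}.

Several ideas are borrowed. The use of this bijection together with factorial
moments, the splitting of a cycle into tree paths, and the plan of showing that
short cycles are disjoint all come from \cite{JL22,JL23}. Lemma~\ref{Lperm}
combines the balls-in-boxes description of \cite{JL22} with a variant of the
switching in \cite[Section 3]{JL23}. Lemma~\ref{Lforest} is an analogue for
plane trees of Moon's formula for labelled trees \cite{Moon}, and we prove it
by a double counting in the style of Pitman \cite{Pitman}. Its one-component
case is equivalent to a count in \cite[Section 4]{JL23}, and the general case
may well be known. Ruling out small bicyclic subgraphs is a standard device for
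random graphs; see \cite{JLR}.

\subsection{Structure of the paper}
Section~\ref{Sdef} sets up the model. Section~\ref{Sperm} deals with the
permutation and Section~\ref{Stree} with the tree. The theorems are proved in
Section~\ref{Scycles}.

\subsection*{Index of notation}
\begin{itemize}
\item $N=n+1$ and $m=N-2g$: the numbers of vertices of the tree and of the map.
\item $\T$, $\sig$: the random plane tree and the random permutation.
\item $\pi$: a partition of $[N]$; its parts $B$ are called blocks.
\item $N_1$, $N_3$: the numbers of blocks of size $1$ and of size $3$.
\item $S=\sum_B|B|(|B|-1)$ and $D=\sum_{|B|\ge5}|B|^4$.
\item $\G=\T/\pi$: the graph in which each block is merged into one vertex.
\item $K=yL$: the largest length of a short cycle.
\end{itemize}

\section{Definitions and notation}\label{Sdef}

\subsection{Parameters}
The assumptions of Theorem~\ref{TPP} are in force throughout, and $n$ is taken
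large whenever needed. Set $N:=n+1$, $m:=N-2g$ and $[N]:=\{1,\dots,N\}$. By
\eqref{Ldef},
\begin{equation}\label{orders}
L\to\infty,\qquad g/N=O(L^{-2}),\qquad L^2/N=O(1/g).
\end{equation}
We write $(x)_k:=x(x-1)\dotsm(x-k+1)$.

\subsection{Graphs, trees and maps}
Graphs may have loops and multiple edges. A \emph{cycle} is a connected
subgraph in which all degrees equal $2$. Thus a loop counts as a cycle; this
makes no difference, see Remark~\ref{Rloop}. Subgraphs are \emph{disjoint} if
they share no vertex. We identify a set of edges of the complete graph on $[N]$
with the graph formed by these edges and their endpoints.

A \emph{plane forest} is a forest with a cyclic order on the edges at each
vertex, and a \emph{plane tree} is a connected plane forest. A \emph{corner} is
a place at a vertex where a new edge can be inserted in the cyclic order. A
component with $e\ge1$ edges has $2e$ corners, and an isolated vertex has one.
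Maps and plane trees are \emph{rooted} by marking a corner.

\subsection{C-decorated trees}
A permutation with only odd cycle lengths is called a \emph{C-permutation}. A
rooted plane tree with a C-permutation of its vertices is a \emph{C-decorated
tree}.

\begin{theorem}[{\cite[Theorem 5]{CFF13}}]\label{TCFF}
There is a bijection between $2^{n+1}$ disjoint copies of the set of rooted
unicellular maps with $n$ edges and genus $g$, and the set of C-decorated trees
with $n$ edges whose permutation has $n+1-2g$ cycles, each cycle carrying a
sign. The graph of the map is isomorphic to the graph obtained from the tree by
merging the vertices in each cycle of the permutation.
\end{theorem}

Pick such a signed C-decorated tree uniformly at random. Label its vertices by
$[N]$ in uniformly random order, and forget the signs and the root. Every
permutation has $2^m$ choices of signs, and every plane tree on $[N]$ has $2n$
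distinct rootings. The result is therefore a pair of \emph{independent} objects:
a uniform plane tree $\T$ with vertex set $[N]$, and a uniform C-permutation
$\sig$ of $[N]$ with $m$ cycles.

Let $\pi$ be a partition of $[N]$ and $F$ a set of edges on $[N]$. Write $F/\pi$
for the graph with edge set $F$ in which each endpoint is replaced by its block.
By Theorem~\ref{TCFF}, the graph of $\U$ is distributed as $\T/\pi$, where the
blocks of $\pi$ are the cycles of $\sig$.

\section{Cycle lengths in C-permutations}\label{Sperm}

For a partition $\pi$ of $[N]$ into blocks $B$, let
$D:=\sum_{|B|\ge5}|B|^4$.

\begin{lemma}\label{Lperm}
If $\pi$ is the partition into cycles of $\sig$, then $\E D=O(g^2/n)$.
\end{lemma}

\begin{proof}
List the cycles of $\sig$ in uniformly random order, and let their lengths be
$2a_1+1,\dots,2a_m+1$. Then $\sum_ia_i=g$. There are $N!/\prod_i\nu_i$
permutations with an ordered list of cycles of lengths $\nu_1,\dots,\nu_m$.
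Hence the probability of $(a_1,\dots,a_m)$ is proportional to
$\prod_i(2a_i+1)^{-1}$.

Let $j\ge0$. Moving one unit from $a_1$ to $a_2$ maps the event $\{a_1=j+1\}$
injectively into $\{a_1=j,\ a_2\ge1\}$. It multiplies the probability of each
outcome by
\[
\frac{2j+3}{2j+1}\cdot\frac{2a_2+1}{2a_2+3}\ge\frac13 .
\]
Given $a_1$, the variables $a_2,\dots,a_m$ are exchangeable, and at most $g$ of
them are nonzero. With $\rho:=3g/(m-1)=o(1)$, we get
\[
\P(a_1=j+1)\le3\P(a_1=j,\ a_2\ge1)\le\rho\,\P(a_1=j).
\]
Thus $\P(a_1=j)\le\rho^j$, and
\[
\E D\le m\sum_{j\ge2}(2j+1)^4\rho^j=O(m\rho^2)=O(g^2/n).\qedhere
\]
\end{proof}

\begin{definition}
A partition of $[N]$ into $m$ blocks of odd sizes is \emph{good} if
$D\le g\sqrt{g/n}$.
\end{definition}

By Lemma~\ref{Lperm} and Markov's inequality, the cycles of $\sig$ form a good
partition with probability tending to $1$.

Let $N_1$ and $N_3$ count the blocks of sizes $1$ and $3$. Let
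$S:=\sum_B|B|(|B|-1)$ count the ordered pairs of distinct elements that share a
block. Since $\sum_B(|B|-1)/2=g$, we have $N_1\ge m-g$ and $g-D\le N_3\le g$.
Also $6N_3\le S\le6N_3+D$. Along any sequence of good partitions we have
$D=o(g)$, and so
\begin{equation}\label{good}
N_1\ge N-3g,\qquad N_3\sim g,\qquad S\sim6g,\qquad
\sum_{|B|\ge3}|B|^4=O(g).
\end{equation}

\section{Counting trees that contain a forest}\label{Stree}

\begin{lemma}\label{Lforest}
Let $F$ be a set of $e$ edges on $[N]$ forming a forest, whose components have
$e_1,\dots,e_c\ge1$ edges. Write $d_F(u)$ for the degree of a vertex $u$ of
$F$. Then
\begin{equation}\label{forest}
\P(F\subset\T)
=\frac{\prod_{u}(d_F(u)-1)!\ \prod_{i=1}^c2e_i}{N(N+1)\dotsm(N+e-1)} .
\end{equation}
\end{lemma}

\begin{proof}
Let $\Phi$ be a plane forest with vertex set $[N]$ and $e$ edges; isolated
vertices are allowed. Let $\kappa(\Phi)$ be the product of the numbers of
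corners of its components. Let $f(\Phi)$ be the number of plane trees on $[N]$
that \emph{extend} $\Phi$, meaning that $\Phi$ arises from them by deleting
edges. We claim that
\begin{equation}\label{claim}
f(\Phi)=h_e\,\kappa(\Phi),
\qquad\text{where } h_n:=\frac1{2n}\text{ and }h_e:=(N+e)h_{e+1}.
\end{equation}

We use downward induction on $e$. If $e=n$, then $\Phi$ is a tree and both
sides equal $1$. Otherwise $\Phi$ has $p=N-e\ge2$ components, say with
$\epsilon_1,\dots,\epsilon_p\ge0$ edges and $\kappa_1,\dots,\kappa_p$ corners.
Count the extensions of $\Phi$ with one marked edge outside $\Phi$. On the one
hand, there are $(p-1)f(\Phi)$ of them. On the other hand, we may first insert
the marked edge and then extend the resulting plane forest $\Phi'$. An edge
between components $i$ and $j$ can be inserted in $\kappa_i\kappa_j$ ways, and
each of them gives
\[
\kappa(\Phi')=\kappa(\Phi)\,\frac{2\epsilon_i+2\epsilon_j+2}{\kappa_i\kappa_j}.
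\]
The induction hypothesis now yields
\begin{align*}
(p-1)f(\Phi)
&=h_{e+1}\kappa(\Phi)\sum_{i<j}\bigl((2\epsilon_i+1)+(2\epsilon_j+1)\bigr)\\
&=h_{e+1}\kappa(\Phi)\,(p-1)(2e+p).
\end{align*}
Since $2e+p=N+e$, this proves \eqref{claim}.

The case $e=0$ shows that there are $h_0$ plane trees on $[N]$. The forest $F$,
completed by isolated vertices, can be made plane in $\prod_u(d_F(u)-1)!$ ways,
and each way has $h_e\prod_i2e_i$ extensions. Finally,
$h_0/h_e=N(N+1)\dotsm(N+e-1)$.
\end{proof}

\begin{corollary}\label{Cneg}
If the edge sets $F_1,\dots,F_s$ on $[N]$ pairwise share no vertex, then
$\P(F_1\cup\dots\cup F_s\subset\T)\le\prod_j\P(F_j\subset\T)$.
\end{corollary}

\begin{proof}
Both sides vanish unless every $F_j$ is a forest. In that case apply
\eqref{forest}. The numerator for the union is the product of the numerators,
and its denominator is at least the product of the denominators.
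\end{proof}

\section{Cycles in C-decorated trees}\label{Scycles}

\subsection{Definitions}
Fix a deterministic sequence of good partitions $\pi=\pi_n$, and let
$\G:=\T/\pi$. Until we average over $\pi$ in Section~\ref{SSfinish}, only $\T$
is random. The subgraphs of $\G$ without isolated vertices are the graphs
$F/\pi$ with $F\subset\T$.

Fix also $y>0$ and put $K:=yL$. A cycle of $\G$ is \emph{short} if it has at
most $K$ edges. A short cycle is \emph{isolated} if it is disjoint from all
other short cycles. Constants in $O(\cdot)$ may depend on $y$ and on the number
$r$ below.

\subsection{Disjoint cycles}
For intervals $I_1,\dots,I_r\subset[0,y]$, which may overlap, let
$Y(I_1,\dots,I_r)$ be the number of $r$-tuples $(C_1,\dots,C_r)$ of pairwise
disjoint cycles of $\G$ with $|C_j|/L\in I_j$ for all $j$.

\begin{lemma}\label{Ldisj}
For fixed $r\ge1$ and $I_1,\dots,I_r$, we have
$\E Y(I_1,\dots,I_r)\to\prod_{j=1}^r\lambda(I_j)$.
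\end{lemma}

\begin{proof}
A \emph{type} is a sequence $\tau=(\ell_1,\dots,\ell_k)$ of $k\ge1$ positive
integers, and its \emph{length} is $\sum_i\ell_i$. A \emph{route} of type
$\tau$ is a list of disjoint oriented paths $p_1,\dots,p_k$ in the complete
graph on $[N]$ such that
\begin{itemize}
\item $p_i$ has $\ell_i$ edges;
\item the last vertex of $p_i$ shares a block with the first vertex of
$p_{i+1}$, with indices taken modulo $k$;
\item no other two vertices of these paths share a block.
\end{itemize}
If $F$ is the edge set of a route, then $F/\pi$ is a cycle. Conversely, suppose
that $F\subset\T$ and that $F/\pi$ is a cycle. Then $F$ is a forest with degrees
at most $2$, so it consists of $k\ge1$ disjoint paths. Each block on the cycle
contains either one inner vertex or two endpoints of these paths. Hence $F$ is
the edge set of exactly $2k$ routes, one for each choice of the first path and
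its orientation.

Fix types $\tau_1,\dots,\tau_r$ with $k$ entries in total and with total length
$\ell\le rK$. Let $A$ be the number of $r$-tuples of routes of these types such
that no block is met by two of the routes. Such a tuple is specified by $k$
ordered pairs of distinct elements sharing a block, together with $\ell-k$
inner vertices. The only constraint is that these $\ell$ items lie in different
blocks. Ignoring the constraint gives an upper bound. Taking the pairs in blocks
of size $3$ and the inner vertices in blocks of size $1$ gives a lower bound:
\begin{equation}\label{Abounds}
6^k(N_3)_k\,(N_1)_{\ell-k}\le A\le S^kN^{\ell-k}.
\end{equation}
By Lemma~\ref{Lforest}, each of these tuples lies in $\T$ with probability
\[
\frac{\prod 2\ell_i}{N(N+1)\dotsm(N+\ell-1)},
\]
where the product runs over all $k$ entries. Therefore
\begin{equation}\label{EY}
\E Y(I_1,\dots,I_r)
=\sum_{\tau_1,\dots,\tau_r}\theta(\tau_1,\dots,\tau_r)\prod_{j=1}^r W(\tau_j),
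\end{equation}
where $\tau_j$ runs over the types with length in $LI_j$, and
\begin{align*}
W(\ell_1,\dots,\ell_h)&:=\frac1{2h}\Bigl(\frac{2S}N\Bigr)^h\ell_1\dotsm\ell_h,\\
\theta(\tau_1,\dots,\tau_r)
&:=\frac{A}{S^kN^{\ell-k}}\cdot\frac{N^\ell}{N(N+1)\dotsm(N+\ell-1)}.
\end{align*}
By \eqref{Abounds}, we always have $0\le\theta\le1$. For fixed $k$,
\eqref{Abounds} and \eqref{good} also give
\begin{equation}\label{theta}
\theta\ge\frac{6^k(N_3)_k}{S^k}\Bigl(\frac{N-3g-\ell}{N+\ell}\Bigr)^{\ell}
\to1
\end{equation}
uniformly in $\ell\le rK$, because $\ell(g+\ell)/N=O(1/L+1/g)$ by
\eqref{orders}.

It remains to sum the weights $W$. For an interval $I\subset[0,y]$, let $Q_h(I)$
be the sum of $W(\tau)$ over the types with $h$ entries and length in $LI$. For
every integer $M\ge0$,
\begin{equation}\label{binom}
\sum_{\ell_1+\dots+\ell_h\le M}\ell_1\dotsm\ell_h
=[z^M]\frac{z^h}{(1-z)^{2h+1}}=\binom{M+h}{2h}.
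\end{equation}
Moreover $2S/N\sim L^{-2}$ by \eqref{good}. If $I$ has endpoints $a\le b$, we
subtract two instances of \eqref{binom} and obtain, for fixed $h$,
\begin{equation}\label{Qlim}
Q_h(I)\to\frac{b^{2h}-a^{2h}}{2h\,(2h)!}=\int_I\frac{t^{2h-1}}{(2h)!}\dd t .
\end{equation}
The binomial coefficient in \eqref{binom} is zero for $h>M$, and at most
$(2M)^{2h}/(2h)!$ otherwise. So, for large $n$ and all $h$ simultaneously,
\begin{equation}\label{Qdom}
Q_h(I)\le\frac{(8SK^2/N)^h}{(2h)!}\le\frac{(5y^2)^h}{(2h)!}.
\end{equation}

Now group the terms of \eqref{EY} according to the numbers of entries
$h_1,\dots,h_r$ of $\tau_1,\dots,\tau_r$. Each group sums to at most
$\prod_jQ_{h_j}(I_j)$. By \eqref{theta}, each fixed group sums to $1-o(1)$
times this product. By \eqref{Qlim}, \eqref{Qdom} and dominated convergence,
\[
\E Y(I_1,\dots,I_r)\to
\prod_{j=1}^r\int_{I_j}\sum_{h\ge1}\frac{t^{2h-1}}{(2h)!}\dd t
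=\prod_{j=1}^r\lambda(I_j).\qedhere
\]
\end{proof}

\subsection{Intersecting cycles}
Call a graph \emph{bicyclic} if it is connected, has minimum degree at least
$2$, and has one more edge than it has vertices. Its degrees satisfy
$\sum_v(d_v-2)=2$, so there are two possibilities.
\begin{enumerate}
\item[(a)] Two vertices have degree $3$ and all others have degree $2$. The
graph is a subdivision of a triple edge, or of two loops joined by an edge.
\item[(b)] One vertex has degree $4$ and all others have degree $2$. The graph
is a subdivision of two loops at one vertex.
\end{enumerate}
In each case the graph contains at most three cycles. Up to isomorphism, there
are $O(L^3)$ graphs of kind (a) and $O(L^2)$ graphs of kind (b) with at most
$3K$ edges.

\begin{lemma}\label{Lbic}
Let $Z$ be the number of bicyclic subgraphs of\/ $\G$ with at most $3K$ edges.
Then $\E Z=O(1/g)$.
\end{lemma}

\begin{proof}
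Fix a bicyclic graph $H$ with $e\le3K$ edges and $e-1$ vertices, and put
$R:=6K$. An embedding of $H$ in $\G$ sends each half-edge of $H$ to an end of an
edge of $\T$, which is an element of $[N]$. Each vertex $v$ of $H$ thus receives
a $d_v$-tuple of elements of a single block. These tuples determine the set $F$
of edges of $\T$ that are used.

Consider any choice of tuples that can arise in this way. The blocks are
distinct, and $F$ is a forest with $e$ edges. If the tuple at $v$ has $j_v$
distinct entries, then $F$ has $\sum_vj_v$ vertices, and its number of
components is
\[
c=\sum_vj_v-e=\sum_v(j_v-1)-1 .
\]
In \eqref{forest}, each factor $2e_i$ is at most $R$. The product of factorials
is at most $6$, by (a) and (b). Hence
\[
\P(F\subset\T)\le\frac{6R^c}{N^e}=\frac6{RN}\prod_v\frac{R^{j_v-1}}N .
\]
We sum this bound over all choices of tuples, independently at each vertex. The
expected number of copies of $H$ in $\G$ is then at most
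\begin{equation}\label{EH}
\frac6{RN}\prod_vw_{d_v},
\qquad\text{where } w_d:=\frac1N\sum_{\mathbf u}R^{j(\mathbf u)-1}.
\end{equation}
Here $\mathbf u$ runs over the $d$-tuples contained in a single block, and
$j(\mathbf u)$ is the number of distinct entries of $\mathbf u$.

Let $2\le d\le4$. There are $N$ constant tuples, and by \eqref{good} there are
$O(g)$ other tuples. Using \eqref{orders}, we get
\[
w_d=1+O(gL^{d-1}/N)=1+O(L^{d-3}).
\]
So the vertices of degree $2$ together contribute a factor at most
$(1+O(1/L))^{3K}=O(1)$ to \eqref{EH}, while $w_3=O(1)$ and $w_4=O(L)$. Thus
\eqref{EH} is $O(1/(LN))$ for kind (a) and $O(1/N)$ for kind (b), uniformly in
$H$. Summing over $H$ gives $\E Z=O(L^2/N)=O(1/g)$.
\end{proof}

\begin{lemma}\label{Liso}
Fix $r\ge1$. Let $Y'_r$ be the number of $r$-tuples of pairwise disjoint short
cycles of\/ $\G$ in which some cycle is not isolated. Then $\E Y'_r=O(1/g)$.
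\end{lemma}

\begin{proof}
Let $(C_1,\dots,C_r)$ be such a tuple, and let $C\ne C_i$ be a short cycle that
meets $C_i$. As $C$ is connected and not contained in $C_i$, it has an edge
outside $C_i$ with an endpoint on $C_i$. Start at this endpoint and follow $C$
along this edge, stopping at the first return to $C_1\cup\dots\cup C_r$. This
traces a path $P$, possibly closed, that ends on some $C_j$, possibly with
$j=i$. The edges and inner vertices of $P$ lie on none of $C_1,\dots,C_r$.
Hence $H:=C_i\cup P\cup C_j$ is bicyclic, has at most $3K$ edges, and is
disjoint from the remaining $s\le r-1$ cycles of the tuple.

The tuple can be recovered from the pair $(i,j)$, the graph $H$, the list of the
remaining cycles, and the choice of $C_i$ and $C_j$ among the at most three
cycles of $H$. Disjoint subgraphs of $\G$ come from edge sets on $[N]$ that
share no vertex. By Corollary~\ref{Cneg}, the expected number of choices of $H$
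and of $s$ short cycles, all pairwise disjoint, is therefore at most
$\mu^s\E Z$. Here $\mu:=\E Y([0,y])$ is the expected number of short cycles.
Consequently
\[
\E Y'_r\le9r^2(1+\mu)^{r-1}\E Z .
\]
Since $\mu=O(1)$ by Lemma~\ref{Ldisj}, the claim follows from Lemma~\ref{Lbic}.
\end{proof}

\subsection{Finishing the proof}\label{SSfinish}

\begin{proof}[Proof of Theorems \ref{TPP} and \ref{Tint}]
Choose $y$ so that $[0,y]$ contains the disjoint intervals $I_1,\dots,I_q$. Let
$X_i$ count the cycles of $\G$ with length in $LI_i$, and let $X_i^*$ count the
isolated ones among them.

Fix $r_1,\dots,r_q\ge0$ with sum $r\ge1$. The product $\prod_i(X_i^*)_{r_i}$
counts $r$-tuples of distinct isolated cycles with lengths in prescribed
intervals, and distinct isolated cycles are disjoint. Let $Y$ be the variable of
Lemma~\ref{Ldisj} for the list in which $I_i$ is repeated $r_i$ times. Then
\[
Y-Y'_r\le\prod_{i=1}^q(X_i^*)_{r_i}\le Y .
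\]
By Lemmas \ref{Ldisj} and \ref{Liso},
\[
\E\prod_{i=1}^q(X_i^*)_{r_i}\to\prod_{i=1}^q\lambda(I_i)^{r_i}.
\]
Convergence of all mixed factorial moments to these values implies that
$(X_1^*,\dots,X_q^*)$ converges in distribution to independent Poisson variables
with means $\lambda(I_i)$ \cite[Theorem 6.10]{JLR}. The same holds for
$(X_1,\dots,X_q)$, since the two vectors differ with probability at most
$\E Y'_1\to0$.

We have proved this for every sequence of good partitions. Choosing the worst
partition for each $n$ shows that every probability
$\P(X_1=x_1,\dots,X_q=x_q)$ converges uniformly over good partitions. The
partition into cycles of $\sig$ is independent of $\T$, and it is good with
probability tending to $1$. Averaging over it proves Theorem~\ref{Tint}.

Finally, let $\varphi\ge0$ be continuous with support in some $[0,y]$.
Approximate $\varphi$ uniformly on $[0,y]$ by step functions. Since $X([0,y])$
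is tight, Theorem~\ref{Tint} shows that $\sum_C\varphi(|C|/L)$ converges in
distribution to the corresponding sum over the Poisson process. This property,
for all such $\varphi$, is equivalent to convergence in distribution of the
point processes \cite[Theorem 4.11]{Kal17}. Theorem~\ref{TPP} follows.
\end{proof}

\subsection{Further remarks}

\begin{remark}\label{Rloop}
In \cite{JL23}, cycles have at least two edges. By Lemma~\ref{Lforest}, a given
edge lies in $\T$ with probability $2/N$. For good partitions, the expected
number of loops in $\G$ is thus $S/N\to0$. So $\U$ has no loops with probability
tending to $1$, and the theorems hold with either convention.
\end{remark}

\begin{remark}
The case $r=1$ of Lemma~\ref{Liso} shows that, for every fixed $y$, the cycles
of $\U$ of length at most $yL$ are pairwise disjoint with probability tending
to $1$. This fact is also noted at the end of \cite{JL23}.
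\end{remark}

\end{document}
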